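# Closed splitting formulas for double ramification cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the pullback of the (logarithmic) double ramification cycle, of any rank and twist, along the gluing map of any stable graph. The answer is a finite graph sum of products of classical double ramification cycles, with explicit determinantal coefficients. We deduce a formula for the logarithmic cycle itself in terms of classical ones, which uses no stability condition. For the loop gluing map we determine exactly which terms of Spelier's formula are non-zero. The formulas are proved on the universal Picard space, so they hold for arbitrary line bundles on stable curves.

## 1. Introduction

This paper describes the behaviour of double ramification cycles under the gluing map
$$\xi_\Gamma:\overline{\mathcal M}_\Gamma=\prod_v\overline{\mathcal M}_{g(v),n(v)}\to\overline{\mathcal M}_{g,n}$$
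of a stable graph $\Gamma$. Spelier [Sp] treated a single loop in rank one. We treat all graphs and ranks, and we solve the resulting recursion, so that no logarithmic double ramification cycle remains in the answer.

### 1.1. Double ramification cycles

Fix a rank $r\ge1$, a vector $k\in\mathbb Z^r$, and $A=(a_1,\dots,a_n)$ with $a_i\in\mathbb Z^r$ and $\sum a_i=k(2g-2+n)$. Then
$$L_A=(\omega^{\log})^{-k}\Big(\sum a_ip_i\Big)$$
is an $r$-tuple of line bundles. The locus where it is trivial has a virtual class $\operatorname{LogDR}(A)\in\operatorname{LogCH}^{rg}(\overline{\mathcal M}_{g,n})$, which is the product of the $r$ classes of rank one [Ho, MW, HPS]. We call its pushforward $\operatorname{DR}(A)\in\operatorname{CH}^{rg}(\overline{\mathcal M}_{g,n})$ the *classical* cycle. For $r\geq2$ this is the higher double ramification cycle, and in general it is not a product [HPS].

These classes are tautological [HSc, MoR]. A formula for $\operatorname{LogDR}$ in terms of Pixton's class and a stability condition is given in [HMPPS].

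### 1.2. Gluing maps

Holmes and Spelier [HSp] give the legs of a log curve finite lengths. This produces log stacks $\mathbb M_{g,n}$ and log gluing maps $\mathrm{gl}_\Gamma:\mathbb M_\Gamma=\prod_v\mathbb M_{g(v),n(v)}\to\mathbb M_{g,n}$. We write $\mathbb L\mathrm{ogDR}$ for the pullback of $\operatorname{LogDR}$ to $\mathbb M_{g,n}$.

Separating nodes are treated in [BR, HSp]. For a loop and $r=1$, [Sp, Theorem A] states that
$$\mathrm{gl}^*\mathbb L\mathrm{ogDR}(A)=\sum_b\mathbb L\mathrm{ogDR}(A,b,-b)\cdot\Phi(\max(\delta_b,0)).\tag{1.1}$$
Here $\delta_b$ is piecewise linear, and $\Phi$ sends piecewise polynomials to log Chow classes. The terms are shown to vanish for $|b|\ge\sum_{a_i>0}a_i+|k|(2g-2+n)$. The pushforward of (1.1) is a sum over banana graphs [Sp, Theorem B], found by Zvonkine for $k=0$.

Herr, Holmes and Spelier [HHS] have since proved splitting and loop theorems for log smooth targets. Their general formula gives the pullback multiplied by two piecewise linear classes. They remove this factor for separating nodes, and equivariantly for targets with a suitable torus action.

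The right hand sides of (1.1) and of the formulas in [HHS] are again logarithmic. Pushforward does not respect products, so iterating them does not give the pullback of $\operatorname{DR}(A)$ in terms of classical cycles. Related reductions are the algorithm of Maulik and Ranganathan for removing exotic insertions [MaR], and Johnston's expansion of piecewise polynomial insertions in virtual classes of strata [Jo].

### 1.3. The splitting formulas

A *twist* on $\Gamma$ assigns $w(h)\in\mathbb Z^r$ to each half of each edge $e=\{h,h'\}$, with $w(h')=-w(h)$. Let $A^w_v$ list the $a_i$ and $w(h)$ at the vertex $v$. Put $\operatorname{DR}(\Gamma,w)=\bigotimes_v\operatorname{DR}(A_v^w)$, and define $\mathbb L\mathrm{ogDR}(\Gamma,w)$ likewise. These vanish unless each $A^w_v$ has sum $k(2g(v)-2+n(v))$.

Twists modulo coboundaries form the lattice $H_\Gamma=H^1(\Gamma;\mathbb Z^r)$. A twist defines a linear map
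$$\mu_w:\mathbb R^{E(\Gamma)}\to H_\Gamma\otimes\mathbb R,\qquad \ell\mapsto[h\mapsto\ell_e\,w(h)].$$
Thus $\mu_w(\ell)=0$ exactly when $\Gamma$, with edge lengths $\ell$, maps to $\mathbb R^r$ with slopes $w$.

Our first result extends (1.1) and finds its exact range. The piecewise linear map $\delta_w$ is defined in Section 4.

**Theorem A** (Theorems 4.1 and 4.2). *For every basis $(\chi_j)$ of $\operatorname{Hom}(H_\Gamma,\mathbb Z)$,*
$$\mathrm{gl}_\Gamma^*\mathbb L\mathrm{ogDR}(A)=\sum_w\mathbb L\mathrm{ogDR}(\Gamma,w)\cdot\Phi\Big(\prod_j\max(\chi_j(\delta_w),0)\Big).$$
*In the case (1.1), the term indexed by $b$ is non-zero if and only if*
$$|b|<\tfrac12\Big(\sum_i|a_i-k|+|k|(2g-2)\Big).$$

The displayed formula is what iteration of (1.1) suggests. Our main results are the next two, which close the recursion.

Consider triples $\gamma=(\Gamma',w,F)$, where $\Gamma'$ contracts to $\Gamma$, $w$ is a twist on $\Gamma'$, and $F\subset E(\Gamma)$. Call the contracted edges *new*. Restrict $\mu_w$ to the span of $F$ and the new edges, and take the absolute value of its determinant, or $0$ if it is not square. Multiply this by the proportion of small generic perturbations of $w$ for which $\Gamma'$ maps to $\mathbb R^r$ with lengths $1$ on $E(\Gamma)\setminus F$, lengths $>1$ on $F$, and lengths $>0$ on the new edges. The result is a non-negative rational number $\operatorname{mult}(\gamma)$, made precise in Definition 5.1.

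**Theorem B** (Theorem 5.2). *Write $\zeta:\overline{\mathcal M}_{\Gamma'}\to\overline{\mathcal M}_\Gamma$ for the gluing map. Then*
$$\xi_\Gamma^*\operatorname{DR}(A)=\sum_{\gamma=(\Gamma',w,F)}\frac{\operatorname{mult}(\gamma)}{|\operatorname{Aut}\gamma|}\prod_{\{h,h'\}\in F}(-\psi_h-\psi_{h'})\cdot\zeta_*\operatorname{DR}(\Gamma',w),$$
*and the sum is finite.*

Theorem 5.2 is more general: it replaces $F$ by a cone $\rho$ in any smooth subdivision of $\mathbb R_{\ge0}^{E(\Gamma)}$. This version determines the logarithmic class. In the next statement, $\nu_\rho$ is the piecewise monomial of $\rho$, $\Pi$ is an explicit projector on piecewise polynomials, and $[\Gamma,\cdot,\cdot]$ is a decorated log stratum class.

**Theorem C** (Theorem 6.2). *In $\operatorname{LogCH}(\overline{\mathcal M}_{g,n})$ we have*
$$\operatorname{LogDR}(A)=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\sum_{\gamma=(\Gamma',w,\rho)}\frac{\operatorname{mult}(\gamma)}{|\operatorname{Aut}\gamma|}\,\big[\Gamma,\ \Pi\nu_\rho,\ \zeta_*\operatorname{DR}(\Gamma',w)\big].$$

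The graph without edges contributes $\operatorname{DR}(A)$. Substituting Theorem C into Theorem A expresses every logarithmic gluing pullback through classical cycles and piecewise polynomials. We also obtain the exact correction to the product formula (Corollary 6.3).

All three formulas are proved for the closure of the Abel–Jacobi section in the universal Picard space. They therefore hold for the universal double ramification cycle of [BHPSS] on families of stable curves.

The proof of Theorem A follows [Sp] in trading the point $1\in\mathbb P^1$ for a torus-fixed point. For Theorem B we translate cycles by the toric part of the Jacobian and take limits. Each step is a version of the fan displacement rule [FS], which Wu [Wu] applied to punctured maps. A single step can create new superabundant curves. Perturbing the slopes organises all the steps into one linear equation and shows that the process stops.

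### 1.4. Overview of the paper

Section 2 recalls piecewise polynomials and log strata classes. Section 3 describes the closure of the Abel–Jacobi section. Theorems A, B and C are proved in Sections 4, 5 and 6.

## 2. Background

### 2.1. Graphs and strata

We work over $\mathbb C$, with the rational Chow groups of [Kr]. Stacks need not be separated. We write $\overline{\mathcal M}=\overline{\mathcal M}_{g,n}$, and products of stacks over $\overline{\mathcal M}$ are fibre products.

An edge $e=\{h,h'\}$ of $\Gamma$ has a normal line bundle $N_e=\mathbb T_h\otimes\mathbb T_{h'}$ on $\overline{\mathcal M}_\Gamma$, the product of two tangent lines. Let $N_\Gamma$ be the total space of $\bigoplus N_e$. Let $N^\circ_\Gamma$ be the open set where all the curves $C_v$ are smooth and all coordinates $x_e\in N_e$ are non-zero. The ring $\mathbb Q[\ell]=\mathbb Q[\ell_e]_{e\in E(\Gamma)}$ acts on Chow groups over $\overline{\mathcal M}_\Gamma$ by $\ell_e\mapsto c_1(N_e)=-\psi_h-\psi_{h'}$.

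For a contraction $\Gamma'\to\Gamma$, extension by zero embeds $H_\Gamma$ in $H_{\Gamma'}$, compatibly with the maps $\mu_w$. Sums over such $\Gamma'$, possibly with extra data, run over isomorphism classes. Isomorphisms must commute with the contraction.

### 2.2. Piecewise polynomials

Let $\Sigma$ be a smooth subdivision of $\sigma_\Gamma=\mathbb R^E_{\ge0}$, where $E=E(\Gamma)$, with toric variety $X_\Sigma\to\mathbb A^E$. Let $\operatorname{sPP}(\Sigma)$ be the ring of continuous functions that are polynomial on each cone. Let $\operatorname{sPP}_0(\Sigma)$ be the ideal of those vanishing on $\partial\sigma_\Gamma$. The unions over all $\Sigma$ are $\operatorname{PP}(\sigma_\Gamma)$ and $\operatorname{PP}_0(\sigma_\Gamma)$.

Each ray has a piecewise linear function equal to $1$ on its generator and $0$ on the other rays. Let $\nu_\rho$ be the product of these over the rays of a cone $\rho$. Put
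$$\int f=\sum_{\kappa\text{ maximal}}\frac{f|_\kappa}{\nu_\kappa|_\kappa}\in\mathbb Q(\ell).$$
We use three facts.

- **(P1)** The integral is independent of $\Sigma$. The pushforward of $f$ from a refinement to $\Sigma$ equals $\nu_\kappa\int_\kappa f$ on each maximal cone $\kappa$ [Br].
- **(P2)** The $\mathbb Q[\ell]$-modules $\operatorname{sPP}(\Sigma)$ and $\operatorname{sPP}_0(\Sigma)$ are finite free, and $(f,\varphi)\mapsto\int f\varphi$ is a perfect pairing between them [BBFK].
- **(P3)** The equivariant Chow ring of $X_\Sigma$ is $\operatorname{sPP}(\Sigma)$. The equivariant Chow group of the fibre over $0\in\mathbb A^E$ is $\operatorname{sPP}_0(\Sigma)$, with degree map $\int$ ([Br], [PRSS, Theorem 59]).

### 2.3. Logarithmic Chow

Let $S\to\overline{\mathcal M}$ be smooth, representable and of finite type, and put $S_\Gamma=S\times\overline{\mathcal M}_\Gamma$. Let $\operatorname{LogCH}(S)$ be the colimit of $\operatorname{CH}(\widetilde S)$, where $\widetilde S=S\times\widetilde{\mathcal M}$ and $\widetilde{\mathcal M}$ runs over the smooth log modifications of $\overline{\mathcal M}$. We denote all blowdown maps by $\pi$. Over $\mathbb M_\Gamma$ we use the colimit of operational Chow rings, as in [HSp].

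Consider stable curves with some nodes labelled by distinct oriented edges of $\Gamma$, where a label disappears when its node is smoothed. Among the curves using every label, keep only those in $\overline{\mathcal M}_\Gamma$. The resulting stack $U$ is étale over $\overline{\mathcal M}$: it is open in a fibre power of the étale envelope [Ry] of the stack of oriented nodes.

The smooth divisors $U_e\subset U$ where the label $e$ is present meet transversally in $\overline{\mathcal M}_\Gamma$. They define a smooth map $U\to[\mathbb A^E/\mathbb G_m^E]$. So $\Sigma$ induces a modification $U_\Sigma\to U$, and likewise $N_\Sigma\to N_\Gamma$.

Suppose $\widetilde{\mathcal M}\times U$ dominates $U_\Sigma$. By (P3) and the smoothness of $X_\Sigma$, each $\varphi\in\operatorname{sPP}_0(\Sigma)$ gives a bivariant class with support
$$\varphi\cap-:\operatorname{CH}(\widetilde S)\to\operatorname{CH}(\widetilde S\times\overline{\mathcal M}_\Gamma).$$
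Composition of such classes corresponds to multiplication of functions. Flat base change gives $\pi_*(\varphi\cap[\widetilde S])=(\int\varphi)\,[S_\Gamma]$.

**Definition 2.1.** For $\Omega\in\operatorname{LogCH}(S)$ and $\beta\in\operatorname{CH}(S_\Gamma)$, put
$$\langle\varphi,\Omega\rangle=\pi_*(\varphi\cap\Omega)\in\operatorname{CH}(S_\Gamma),\qquad[\Gamma,\varphi,\beta]=\xi_{\Gamma*}\big(\pi^*\beta\cdot(\varphi\cap[\widetilde S])\big)\in\operatorname{LogCH}(S).$$
The latter is a decorated log stratum class, as in [PRSS]. By (P2) there is a unique
$$\operatorname{res}^\Sigma_\Gamma\Omega\in\operatorname{sPP}(\Sigma)\otimes_{\mathbb Q[\ell]}\operatorname{CH}(S_\Gamma)$$
such that $\langle\varphi,\Omega\rangle=\int\varphi\cdot\operatorname{res}^\Sigma_\Gamma\Omega$ for all $\varphi\in\operatorname{sPP}_0(\Sigma)$.

For the trivial subdivision, $\operatorname{sPP}_0$ is generated by $\prod\ell_e$, and $\operatorname{res}^\Sigma_\Gamma\Omega=\xi_\Gamma^*\pi_*\Omega$.

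Call $\Sigma$ *adapted* to $\widetilde{\mathcal M}$ if the image in $\sigma_\Gamma$ of every cone of $\widetilde{\mathcal M}\times U$ is a union of cones of $\Sigma$. There are finitely many such images, so adapted subdivisions exist.

**Lemma 2.2.** *If $\Omega\in\operatorname{CH}(\widetilde S)$ and $\Sigma$ is adapted to $\widetilde{\mathcal M}$, then $\operatorname{res}^\Sigma_\Gamma\Omega$ is unchanged by refining $\Sigma$.*

*Proof.* Let $p:U_{\Sigma'}\to U_\Sigma$ come from a refinement. Let $\widetilde U$ be the coarsest common log modification of $\widetilde{\mathcal M}\times U$ and $U_\Sigma$. Its cones map onto cones of $\Sigma$, so the preimage in $\widetilde U$ of the stratum of $\rho$ has codimension at least $\dim\rho$. For $\rho\neq0$, the fibres of $p$ over this stratum have dimension less than $\dim\rho$. Hence $p^![\widetilde U]$ is the class of the closure of the interior.

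It follows that the pushforward of $\Omega$ to $S\times U_{\Sigma'}$ is the pullback of its pushforward to $S\times U_\Sigma$. For $\varphi\in\operatorname{sPP}_0(\Sigma')$ we get $\langle\varphi,\Omega\rangle=\langle p_*\varphi,\Omega\rangle=\int\varphi\cdot\operatorname{res}^\Sigma_\Gamma\Omega$. ∎

We write $\operatorname{res}_\Gamma\Omega$ for this stable value.

## 3. The Abel–Jacobi cycle

In this section $A$ may have any sum. Let $P_{g,n}\to\overline{\mathcal M}_{g,n}$ be the $r$-fold fibre power of the relative Picard space. Let $\operatorname{AJ}(A)$ be the cycle on $P_{g,n}$ given by the closure of the section $L_A$ over $\mathcal M_{g,n}$.

Fix a large bound on the sum of the absolute values of the degrees on all components. It defines an open substack $S\subset P_{g,n}$ of finite type. Every family of line bundles over a base of finite type maps to some such $S$. A twist is *admissible* if the multidegree $(\deg L_{A_v^w})_v$ satisfies the bound. This is preserved by contraction. From now on all integral twists $w$ are admissible.

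Restriction to the curves $C_v$ is a map $q:S_\Gamma\to\prod_vP_{g(v),n(v)}$. It is a torsor over an open set under the torus $T_\Gamma=H_\Gamma\otimes\mathbb G_m$. Here $c\in T_\Gamma$ multiplies the gluing isomorphism $L|_{h'}\to L|_h$ by $c(h)$. Put
$$\operatorname{AJ}(\Gamma,w)=q^*\bigotimes_v\operatorname{AJ}(A_v^w).$$

Given $x\in N_\Gamma^\circ$, glue the bundles $\mathcal O_{C_v}(\sum w(h)h)$ by the maps $x_e^{w(h)}:\mathbb T_{h'}^{-w(h)}\to\mathbb T_h^{w(h)}$, and tensor with $L_A$. This defines
$$\mathrm{aj}_w:N^\circ_\Gamma\to S_\Gamma,$$
which is equivariant for $\mu_w:\mathbb G_m^E\to T_\Gamma$.

We need the limits of translates of $\mathrm{aj}_w$. Let $X\to\overline{\mathcal M}_\Gamma$ be a map from a smooth stack of finite type with normal crossings boundary. Suppose we have a lift $x:X^\circ\to N_\Gamma^\circ$ on the interior, and a map $c:X^\circ\to T_\Gamma$.

A point of $X$ has a cone $\kappa$ and a dual graph $\Gamma'\to\Gamma$. For a new edge $e$, let $x_e$ denote its smoothing parameter. The orders of vanishing of the $x_e$ and of $c$ are integral linear maps $\ell:\kappa\to\mathbb R^{E(\Gamma')}$ and $\epsilon:\kappa\to H_\Gamma\otimes\mathbb R$. For new edges, $\ell_e>0$ on the relative interior $\kappa^\circ$. For a twist $w'$ on $\Gamma'$ extending $w$, consider the equation
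$$\mu_{w'}(\ell)+\epsilon=0.\tag{3.1}$$

If (3.1) holds somewhere on $\kappa^\circ$, then no coordinate of $w'$ is positive all around a cycle of new edges. The divergence of $w'$ is bounded by admissibility. So only finitely many $w'$ can occur, and they lie in a finite set independent of $\epsilon$.

Call $X$ *fine* if, whenever (3.1) holds at a point of some $\kappa^\circ$, it holds on all of $\kappa$. By the finiteness just noted, every sufficiently refined smooth log modification of $X$ is fine. For $\Gamma$ without edges, the next lemma is the construction of [Ho, MW].

**Lemma 3.1.** *Let $X$ be fine, and let $D\subset S\times X$ be the closure of the section $c\cdot\mathrm{aj}_w(x)$.*

1. *The map $D\to X$ is étale. Its fibre over a point with cone $\kappa$ is the set of $w'$ satisfying (3.1) on $\kappa$.*
2. *Take an arc $\operatorname{Spec}\mathbb C[[\tau]]\to X$ through this point, with generic point in $X^\circ$. Let $\bar x\in N^\circ_{\Gamma'}$ and $\bar c\in T_\Gamma$ be the leading coefficients of $(x_e)$ and $c$. Then the point of $D$ indexed by $w'$ is $\bar c\cdot\mathrm{aj}_{w'}(\bar x)$.*

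*Proof.* We work étale locally on $X$, writing $t^\alpha$ for the monomial in boundary equations with order $\alpha$. Represent $c$ by a cochain on $\Gamma$. Then (3.1) holds on $\kappa$ exactly when there are integral linear maps $\alpha(u):\kappa\to\mathbb R^r$, for $u\in V(\Gamma')$, with
$$w'(h)\ell_e+\epsilon(h)=\alpha(u')-\alpha(u)\tag{3.2}$$
whenever $h$ is at $u$ and $h'$ is at $u'$.

Given such $\alpha$, let $F_v$ be the vertical divisor on $C_v$ with multiplicities $\alpha(u)$. It is Cartier: at a new node $yy'=x_e$, with $y$ the coordinate at $h$, it has equation
$$t^{\alpha(u)}y^{w'(h)}=t^{\alpha(u')}\,(y')^{-w'(h)}\,(x_e/t^{\ell_e})^{w'(h)}.\tag{3.3}$$
At an edge of $\Gamma$, equation (3.2) says that the gluing map $c(h)x_e^{w(h)}$ extends to an isomorphism between the fibres of the bundles $L_{A_v^w}(F_v)$. So the section extends over $X$. Restricting (3.3) and these gluing maps to the arc shows that its value is $\bar c\cdot\mathrm{aj}_{w'}(\bar x)$.

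Conversely, any point of $D$ is the limit of an arc coming from $X^\circ$. The line bundle over this arc differs on $C_v$ from $L_{A^w_v}$ by a vertical Cartier divisor. The slopes of that divisor define $w'$. The gluing maps extend, so (3.2) holds at the point of $\kappa^\circ$ given by the arc. By fineness (3.1) holds on $\kappa$, and the limit is the point constructed above.

Distinct solutions $w'$ have distinct multidegrees. Otherwise their difference $d$ would be a cycle supported on the new edges with $(\ell_ed_e)_e$ a coboundary, forcing $\sum\ell_e|d_e|^2=0$. Finally, translate the multidegree zero Jacobian by one of the extended sections. The translate is open in $S\times X$ and separated over $X$, so $D$ meets it exactly in that section. Hence $D\to X$ is étale. ∎

**Definition 3.2.** Take $\Gamma$ without edges and let $X=\widetilde{\mathcal M}$ be fine. Put $\operatorname{LogAJ}(A)=[D]\in\operatorname{LogCH}(S)$.

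Since $D\to X$ is étale, this class is independent of $X$. It pushes forward to $\operatorname{AJ}(A)$. By the proof above, $D$ parametrises $r$-tuples $\alpha$ of piecewise linear functions on the curve, modulo constants, and is embedded by $\alpha\mapsto L_A(\alpha)$.

The pullback of $\operatorname{LogAJ}(A)$ along the zero section $\overline{\mathcal M}\to S$ is $\operatorname{LogDR}(A)$. For $r=1$ this is the definition in [Ho], and in general $D$ is the fibre product of the spaces of rank one. The operations of Section 2.3 commute with this pullback. So each formula below for $\operatorname{AJ}$ and $\operatorname{LogAJ}$ implies the same formula for $\operatorname{DR}$ and $\operatorname{LogDR}$.

## 4. The pullback of the logarithmic cycle

Fix $\Gamma$ and $w$, and let $D_v$ be the space of Definition 3.2 for $A_v^w$, with universal function $\alpha_v$. Write $\alpha(h)$ for the value of $\alpha_v$ at the vertex carrying $h$. On $\mathbb M_\Gamma$ the glued edge has length $\ell_e=\ell_h+\ell_{h'}$. On the pullback $D'$ of $\prod D_v$ to a log modification of $\mathbb M_\Gamma$, define
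$$\delta_w=\big[h\mapsto w(h)\ell_e+\alpha(h)-\alpha(h')\big]\in H_\Gamma\otimes\overline{\mathsf M}^{\rm gp}_{D'}.$$

Let $i:Y=q^{-1}(D')\hookrightarrow S\times\widetilde{\mathbb M}_\Gamma$ be the inclusion. It is a regular embedding whose class is $\mathbb L\mathrm{ogAJ}(\Gamma,w):=q^*\prod_v\mathbb L\mathrm{ogAJ}(A_v^w)$. For a piecewise polynomial $f$ on $D'$, the product $\mathbb L\mathrm{ogAJ}(\Gamma,w)\cdot\Phi(f)$ means $i_*\Phi(f)i^!$.

After pullback along the zero section, this is the usual product with any extension of $f$ off the tropical double ramification locus. For a loop and $r=1$, the function $\delta_b$ in (1.1) is such an extension of $\pm\delta_w$.

**Theorem 4.1.** *For every basis $(\chi_j)$ of $\operatorname{Hom}(H_\Gamma,\mathbb Z)$,*
$$\mathrm{gl}_\Gamma^*\mathbb L\mathrm{ogAJ}(A)=\sum_w\mathbb L\mathrm{ogAJ}(\Gamma,w)\cdot\Phi\Big(\prod_j\max(\chi_j(\delta_w),0)\Big),$$
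*and finitely many terms are non-zero.*

*Proof.* The pullback of $D$ to a sufficiently refined $\widetilde{\mathbb M}_\Gamma$ is étale over it. It is therefore regularly embedded in $S\times\widetilde{\mathbb M}_\Gamma$, and its class is the left hand side. It splits into finitely many open and closed pieces $D_w$, according to the slopes of $\alpha$ on the edges of $\Gamma$. We show that the class of $D_w$, which may be empty, is the term indexed by $w$.

A point of $Y$ over $D'$ is a choice of gluing isomorphisms, up to rescaling on each $C_v$. Since $N_e=\mathcal O(\ell_e)$, the isomorphism at $e$ is a trivialisation of $\mathcal O(w(h)\ell_e+\alpha(h)-\alpha(h'))$. Thus $Y$ is the torsor of lifts of $\delta_w$ to $H_\Gamma\otimes\mathsf M^{\rm gp}$. Let $z$ be the universal lift.

The condition $z=1$ forces $\delta_w=0$. The $\alpha_v$ then glue, after adding constants, to a function $\alpha$ with slopes $w$. By (3.3), the lift $1$ gives the gluing isomorphisms of $L_A(\alpha)$. Hence $D_w=\{z=1\}$.

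Refine $\widetilde{\mathbb M}_\Gamma$ so that each $\chi_j(\delta_w)$ has a sign on each cone. Then $z$ is a morphism $Y\to\prod_j\mathbb P^1$. Over the open torus it is the projection from a product, hence flat. So the class of $D_w$ in $Y$ is $z^*[1]$. On $\prod_j\mathbb P^1$ we have $[1]=\Phi(\prod_j\max(\chi_j,0))$, and the theorem follows. ∎

**Theorem 4.2.** *Let $r=1$ and $d=\frac12(\sum|a_i-k|+|k|(2g-2))$. The term of (1.1) indexed by $b$ vanishes if $|b|\ge d$. If $|b|<d$, even its pushforward to $\operatorname{CH}(\overline{\mathcal M}_{g-1,n+2})$ is non-zero.*

*Proof.* By symmetry we may assume $k\ge0$ and $b=w(h)\ge0$. Then $d=\sum\max(a_i-k,0)$. We write the term as $\mathbb L\mathrm{ogDR}(A,b,-b)\cdot\Phi(f)$ with $f=\max(-\delta_w,0)$.

Suppose $f\ne0$ at a point of the tropical double ramification locus. Then $\alpha(h')>\alpha(h)$. Consider the subgraph induced on the vertices with $\alpha\ge\alpha(h')$, and let $G$ be its component containing $h'$. It does not contain $h$. There are $m\ge1$ edges leaving $G$, all with negative slope. If $G$ contains $n_G$ of the original legs, summing the degree conditions over $G$ gives
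$$\sum_{i\in G}a_i-b-m\ \ge\ k\,(2g(G)-2+n_G+1+m)\ \ge\ kn_G.$$
Hence $b<d$. This proves the vanishing.

Now let $b<d$. Over curves whose graph is a tree with loops attached, the Abel–Jacobi section extends without modification. There the pushforward of our term is $\operatorname{DR}(A,b,-b)$ times the divisor whose coefficients are the values of $f$ on the rays. These values vanish on the leg lengths, and on all boundary divisors that do not separate $h$ from $h'$.

We evaluate on a family over $\overline{\mathcal M}_{0,4}\times(\overline{\mathcal M}_{1,1})^{g-1}$. Two of the four points are $h$ and $h'$. At the third we attach a fixed rational curve carrying the legs with $a_i>k$. At the fourth we attach a fixed rational curve carrying the other legs and $g-1$ elliptic tails. Unstable components are contracted. Both branches are non-empty, since $d>0$ and $\sum(a_i-k)=k(2g-2)$.

The two branches act as legs of weights $k+d$ and $k-d$. So $f$ takes the value $d-b$ at the boundary point of $\overline{\mathcal M}_{0,4}$ where $h'$ meets the third point, and the value $0$ at the other two. The Abel–Jacobi section is zero on this family, so $\operatorname{DR}(A,b,-b)$ restricts to $(-1)^{g-1}\lambda_{g-1}$. The degree is $(d-b)(-1/24)^{g-1}\neq0$. ∎

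## 5. The pullback in terms of classical cycles

Fix $\Gamma$, with edge set $E$, and a smooth subdivision $\Sigma$ of $\sigma_\Gamma$.

A *type* is a triple $\gamma=(\Gamma',w,\rho)$ of a graph $\Gamma'\to\Gamma$, a twist on $\Gamma'$, and a cone $\rho\in\Sigma$. If $K$ is the set of new edges, put $C_\gamma=\rho\times\mathbb R^K_{\ge0}\subset\sigma_{\Gamma'}$. Let $C^\circ_\gamma$ be its relative interior and $V_\gamma$ its span. The faces of $C_\gamma$ correspond to the types obtained by contracting new edges and passing to faces of $\rho$. Let $\mathbf 1\in\mathbb R^{E(\Gamma')}$ be $1$ on $E$ and $0$ on $K$.

Call $\gamma$ *injective* if $\mu_w$ is injective on $V_\gamma$. If $\mu_w:V_\gamma\to H_{\Gamma'}\otimes\mathbb R$ is bijective, let $\det\gamma$ be the index in $H_{\Gamma'}$ of the image of the integral points. Otherwise put $\det\gamma=0$.

Fix vectors $\eta_1,\dots,\eta_{3g-3+n}\in\mathbb R^r$ whose coordinates are algebraically independent over $\mathbb Q$. A *perturbation* of a graph is a real twist $\eta$ whose values on each edge are $\pm\eta_i$, with different $i$ for different edges. We fix a perturbation of $\Gamma$, and consider only the perturbations of $\Gamma'$ that extend it. Let $p(\gamma)$ be their number.

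**Definition 5.1.** A pair $(\gamma,\eta)$ is *positive* if, for all small $s>0$, the equation
$$\mu_{w+s\eta}(\mathbf 1+u)=0\tag{5.1}$$
has a solution $u\in C^\circ_\gamma$. Put
$$\operatorname{mult}(\gamma)=\det\gamma\cdot\frac{\#\{\eta:(\gamma,\eta)\text{ is positive}\}}{p(\gamma)}.$$

**Theorem 5.2.** *Finitely many types have non-zero multiplicity, and*
$$\operatorname{res}^\Sigma_\Gamma\operatorname{LogAJ}(A)=\sum_{\gamma=(\Gamma',w,\rho)}\frac{\operatorname{mult}(\gamma)}{|\operatorname{Aut}\gamma|}\ \nu_\rho\otimes\zeta_*\operatorname{AJ}(\Gamma',w).$$

Theorem B is the case of the trivial subdivision, where $\rho=\mathbb R^F_{\ge0}$ and $\nu_\rho=\prod_{e\in F}\ell_e$.

**Example 5.3.** Let $r=1$ and let $\Sigma$ be trivial. Then $\det\gamma\ne0$ requires $E\setminus F$ to be a spanning tree of $\Gamma'$, and in that case $\det\gamma=\prod_{e\in F\cup K}|w_e|$. The tree fixes the heights of the vertices, so positivity does not depend on the perturbation of the new edges. Thus $\operatorname{mult}(\gamma)$ is either this product or $0$.

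If $\Gamma$ is a loop, the tree must be the glued edge. The new edges then join its two ends, with slopes of the same sign as its perturbed slope. This recovers the banana formula [Sp, Theorem B].

**Example 5.4.** Let $(g,n,r)=(1,3,2)$ and $k=0$, with $\Gamma$ a loop. Suppose the $a_i$ are the sides of a lattice triangle of normalised area $\Delta>0$, with $I$ interior and $B$ boundary lattice points.

The contributing graphs are $3$-cycles, whose slopes are the vectors from the corners to a lattice point of the triangle. Each interior point contributes $2\Delta$. Each boundary point other than a corner contributes $\Delta$, and the three corners together contribute $\Delta$. By Pick's theorem, $\xi_\Gamma^*\operatorname{DR}(A)$ has degree $\Delta(2I+B-2)=\Delta^2$. As expected, this is the number of solutions of $\sum a_ip_i=0$ on an elliptic curve, up to translation.

We prove the theorem by attaching a cycle to each type, computing two degenerations of these cycles, and iterating the second.

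### 5.1. The cycle of a type

Put $W=S_\Gamma\times_{\overline{\mathcal M}_\Gamma}N_\Sigma$. Let $\mathrm{pr}_\rho$ be the projection from the open torus bundle in $N_\Sigma$ to the bundle of orbits of $\rho$. A type gives a map
$$f_\gamma=(\mathrm{aj}_w,\mathrm{pr}_\rho):N^\circ_{\Gamma'}\to W.$$
By equivariance, $f_\gamma$ is quasi-finite if $\gamma$ is injective, and has positive-dimensional fibres otherwise. Let $Z(\gamma)\in\operatorname{CH}(W)$ be the closure of the image multiplied by the degree of $f_\gamma$. It is $0$ if $\gamma$ is not injective.

**Lemma 5.5.** *If $\det\gamma\ne0$, then $Z(\gamma)=\det\gamma\cdot\Phi(\nu_\rho)\cdot\zeta_*\operatorname{AJ}(\Gamma',w)$, the last factor being pulled back to $W$.*

*Proof.* Over $\prod_v\mathcal M_{g(v),n(v)}$, with $v\in V(\Gamma')$, consider the product of the torsor of gluings of the $L_{A_v^w}$ with the orbit bundle of $\rho$. The map $f_\gamma$ factors through this product by a map of torus torsors. The underlying homomorphism is an isogeny of degree $\det\gamma$. The closure of the product has class $\operatorname{AJ}(\Gamma',w)\cdot\Phi(\nu_\rho)$, because $q$ is smooth. Now push forward along $\zeta$. ∎

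### 5.2. Two degenerations

**Lemma 5.6.** *Let $Z_0=\sum Z(\gamma)/|\operatorname{Aut}\gamma|$, summed over the injective types with $\mu_w(\mathbf 1+u)=0$ for some $u\in C_\gamma^\circ$. This sum is finite, and*
$$\langle\varphi,\operatorname{LogAJ}(A)\rangle=\pi_*(\varphi\cap Z_0)\qquad\text{for all }\varphi\in\operatorname{sPP}_0(\Sigma).$$

*Proof.* Let $\mathcal U\to\mathbb A^1_t$ be the deformation of $U$ to the normal bundle $N_\Gamma$. It is given by $ty_e=x_e$, where $x_e$ is the equation of $U_e$ and $y_e\in\mathcal O(U_e)$. Modifying by $\Sigma$ in the coordinates $y_e$ gives $\mathcal U_\Sigma$, with fibres $U_\Sigma$ at $t=1$ and $N_\Sigma$ at $t=0$.

Let $\mathcal Z\subset S\times\mathcal U_\Sigma$ be the closure of the section $L_A$ over $\mathcal M_{g,n}\times\mathbb G_m$. The locus $y=0$ in $\mathcal U$ is $\overline{\mathcal M}_\Gamma\times\mathbb A^1$, so $\pi_*(\varphi\cap[\mathcal Z])$ is a class on $S_\Gamma\times\mathbb A^1$. Its restrictions at $1$ and $0$ agree, and the first is $\langle\varphi,\operatorname{LogAJ}(A)\rangle$. It remains to show that $\operatorname{div}_{\mathcal Z}(t)=Z_0$.

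Take a fine log modification $X$ of $\mathcal U_\Sigma$, and let $D$ be as in Lemma 3.1 for the graph without edges. The map $D\to\mathcal Z$ is proper and birational, so we may compute $\operatorname{div}_D(t)$ and push forward.

A component of $\{t=0\}$ in $X$ corresponds to a ray. The ray has a graph $\Gamma'\to\Gamma$, and on its generator $t$ has order $m>0$ and $\ell=m(\mathbf 1+u)$. Here $u\in\rho^\circ\times\mathbb R_{>0}^K$ for a unique $\rho\in\Sigma$. The interior of the component is the quotient of $N^\circ_{\Gamma'}\times\mathbb G_m$ by the action of $\mathbb G_m$ with weights $(\ell,m)$ and by $\operatorname{Aut}(\Gamma',u)$. The slice $N^\circ_{\Gamma'}\times\{1\}$ therefore covers it with degree $m\,|\operatorname{Aut}(\Gamma',u)|$. This cover sends $\bar x$ to the limit of an arc with $t=\tau^m$ and leading coefficients $\bar x$.

By Lemma 3.1, the pullback of $D$ to this cover is a disjoint union of copies of $N^\circ_{\Gamma'}$, one for each $w$ with $\mu_w(\mathbf 1+u)=0$. The copy for $w$ maps to $W$ by $f_\gamma$, where $\gamma=(\Gamma',w,\rho)$. The factor $m$ in the degree cancels against the order of $t$. So
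$$\operatorname{div}_{\mathcal Z}(t)=\sum_{\Gamma'\to\Gamma}\frac1{|\operatorname{Aut}(\Gamma'\to\Gamma)|}\sum_{u,w}Z(\gamma),$$
where $u$ runs over the vectors that come from rays of $X$.

Only injective types contribute, and for these the solution $u$ is unique. Every such solution does come from a ray. Indeed, consider the cone of $X$ containing it in its relative interior. On this cone the equation holds identically, by fineness, and $u$ stays in $V_\gamma$. Injectivity makes the cone one-dimensional. ∎

**Lemma 5.7.** *Let $\gamma=(\Gamma',w,\rho)$ be injective and let $\epsilon\in H_{\Gamma'}\otimes\mathbb R$. Then*
$$Z(\gamma)=\sum_{\gamma'}\frac{Z(\gamma')}{|\operatorname{Aut}(\gamma'\to\gamma)|}.$$
*The sum is finite. It runs over the injective types $\gamma'=(\Gamma'',w',\rho')$, with a face identified with $\gamma$, such that $\mu_{w'}(v)+\epsilon=0$ for some $v\in V_\gamma+C^\circ_{\gamma'}$.*

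*Proof.* As observed after (3.1), only finitely many $\gamma'$ occur as $\epsilon$ varies. Each occurs for $\epsilon$ in a relatively open rational polyhedral cone. We may therefore replace $\epsilon$ by an integral vector without changing the sum.

We take the limit of the translates $t^\epsilon\cdot f_\gamma$ as $t\to0$. Let $\overline N$ be the fibre product over $\overline{\mathcal M}_{\Gamma'}$ of the bundles $\mathbb P(N_e\oplus\mathcal O)$, for $e\in E(\Gamma')$. Take a log modification of $\overline N\times\mathbb A^1_t$ that is fine for $(\Gamma',w)$ and $c=t^\epsilon$. Choose it so that, for each $\rho'\supset\rho$, the condition $\ell|_E\in\operatorname{span}\rho+\rho'$ defines a union of cones.

Let $X$ be the open set formed by the cones satisfying one of these conditions. By the toric criteria for extension and properness, $(\mathrm{pr}_\rho,t)$ extends to a proper map $X\to N_\Sigma\times\mathbb A^1$. So the space $D$ of Lemma 3.1 is proper over $W\times\mathbb A^1$. Its fibre at $t=1$ pushes forward to $Z(\gamma)$.

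We compute the fibre at $t=0$ as in Lemma 5.6. A ray of $X$ on which $t$ has order $m>0$ gives a graph $\Gamma''\to\Gamma'$ and a vector $v=\ell/m$. We have $v|_E\in\operatorname{span}\rho+(\rho')^\circ$ for a unique $\rho'\supset\rho$. The divisor of the ray is covered by $N^\circ_{\Gamma''}$ with degree $m\,|\operatorname{Aut}(\Gamma''\to\Gamma',v)|$.

Over this cover, $D$ has one sheet for each $w'$ with $\mu_{w'}(v)+\epsilon=0$. The arcs used have $t=\tau^m$, so $\bar c=1$, and the sheet maps to $W$ by $f_{\gamma'}$. As before, an injective $\gamma'$ admits at most one solution $v$, and by fineness that solution lies on a ray. Summing over the rays gives the formula. ∎

### 5.3. Proof of Theorem 5.2

We solve (5.1) order by order in $s$. Let $\mathcal T_j$ be the set of isomorphism classes of pairs $(\gamma,\eta)$, with $\gamma$ injective, for which there is a polynomial $u(s)\in V_\gamma[s]$ of degree at most $j$ satisfying
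$$\mu_{w+s\eta}(\mathbf 1+u(s))\equiv0\pmod{s^{j+1}},\qquad u(s)\in C^\circ_\gamma\text{ for small }s>0.$$
By injectivity, $u(s)$ is unique. In the coordinates of the simplicial cone $C_\gamma$, the second condition says that each coordinate of $u(s)$ is non-zero with positive lowest coefficient.

*Step 1. Each $\mathcal T_j$ is finite, and*
$$Z_0=\sum_{(\gamma,\eta)\in\mathcal T_j}\frac{Z(\gamma)}{p(\gamma)}.\tag{5.2}$$

For $j=0$ this is the definition of $Z_0$, because $\operatorname{Aut}\gamma$ acts freely on perturbations.

For $(\gamma,\eta)\in\mathcal T_j$ we have $\mu_{w+s\eta}(\mathbf 1+u(s))=s^{j+1}\epsilon$ for some $\epsilon\in H_{\Gamma'}\otimes\mathbb R$. Apply Lemma 5.7 with this $\epsilon$. Call $(\gamma',\eta')$ a *child* of $(\gamma,\eta)$ if $\gamma'$ occurs there and $\eta'$ extends $\eta$. There are $p(\gamma')/p(\gamma)$ such extensions, permuted freely by $\operatorname{Aut}(\gamma'\to\gamma)$. So $Z(\gamma)/p(\gamma)$ is the sum of $Z(\gamma')/p(\gamma')$ over the children.

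Every child lies in $\mathcal T_{j+1}$, with polynomial $u(s)+s^{j+1}v$. Conversely, take $(\gamma',\eta')\in\mathcal T_{j+1}$ and write its polynomial as $u(s)+s^{j+1}v$ with $\deg u\le j$. For small $s>0$, the vector $u(s)$ lies in the relative interior of a unique face $C_\gamma$. This face, with the restricted perturbation, lies in $\mathcal T_j$, since $H_{\Gamma'}\to H_{\Gamma''}$ is injective. Moreover $v\in V_\gamma+C^\circ_{\gamma'}$ and $\mu_{w'}(v)+\epsilon=0$. Thus each element of $\mathcal T_{j+1}$ is a child in exactly one way, and (5.2) follows by induction.

*Step 2. For large $j$, every element of $\mathcal T_j$ has $\det\gamma\ne0$.*

If $\det\gamma\ne0$, then $\mu_w(v)+\epsilon=0$ has a solution in $V_\gamma$. By injectivity, the only child of $(\gamma,\eta)$ is then itself.

Suppose the claim fails. By König's lemma there is an infinite chain of children with determinant $0$. Since $\dim V_\gamma$ is bounded, the chain is eventually constant, equal to some $(\gamma,\eta)$ with $\dim V_\gamma<\operatorname{rk}H_{\Gamma'}$. We obtain a solution $\ell=\mathbf 1+u(s)$ of $\mu_{w+s\eta}(\ell)=0$ in formal power series, with every $\ell_e\ne0$.

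Consider the variety over $\mathbb Q$ of pairs $(\ell,y)$, where $\ell\in\mathbf 1+V_\gamma$ has no zero coordinate, $y$ is a cochain, and $\mu_y(\ell)=0$. For fixed $\ell$, the linear map $y\mapsto\mu_y(\ell)$ is surjective. So this variety has dimension
$$\dim V_\gamma+r|E(\Gamma')|-\operatorname{rk}H_{\Gamma'}<r|E(\Gamma')|.$$
Hence some non-zero rational polynomial in $y$ vanishes on it. That polynomial vanishes at $w+s\eta$ identically in $s$. Setting $s=1$ contradicts the algebraic independence of the coordinates of $\eta$.

*Step 3. Conclusion.*

By Step 2, the sets $\mathcal T_j$ stabilise. If $\det\gamma\neq0$, then (5.1) has a unique solution in $V_\gamma$ for small $s$, and it is a rational function of $s$ that is regular at $0$. It lies in $C_\gamma^\circ$ for small $s>0$ if and only if its high truncations do. So the stable set consists of the positive pairs with $\det\gamma\ne0$, and there are finitely many of these.

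Lemma 5.5 now turns (5.2) into
$$Z_0=\sum_\gamma\frac{\operatorname{mult}(\gamma)}{|\operatorname{Aut}\gamma|}\,\Phi(\nu_\rho)\cdot\zeta_*\operatorname{AJ}(\Gamma',w).$$
For $\beta\in\operatorname{CH}(S_\Gamma)$ we have $\pi_*(\varphi\cap\Phi(\nu_\rho)\beta)=(\int\varphi\nu_\rho)\beta$. The theorem follows from Lemma 5.6 and Definition 2.1. ∎

## 6. The logarithmic cycle in terms of classical cycles

We first define the projector $\Pi$. Fix $e\in E$ and $f\in\operatorname{PP}(\sigma_\Gamma)$. Choose a smooth subdivision $\Sigma_0$ of $\mathbb R_{\geq0}^{E\setminus e}$ with the following property. Over each maximal cone there are linear functions $0=u_0<u_1<\dots<u_m$ such that $f$ is a polynomial $f_i$ on $u_i\le\ell_e\le u_{i+1}$, where $u_{m+1}=\infty$.

**Definition 6.1.** Put
$$R_ef=f_0+\ell_e\sum_{i=1}^m\frac{f_i-f_{i-1}}{\ell_e-u_i},\qquad\Pi=\prod_{e\in E}(1-R_e).$$

Lemma 6.5 shows that $\Pi$ is a well-defined $\mathbb Q[\ell]$-linear map $\operatorname{PP}(\sigma_\Gamma)\to\operatorname{PP}_0(\sigma_\Gamma)$.

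**Theorem 6.2.** *Let $\widetilde{\mathcal M}$ be fine for $A$. For each $\Gamma$ choose a subdivision adapted to $\widetilde{\mathcal M}$, and form types with respect to it. Then*
$$\operatorname{LogAJ}(A)=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\sum_{\gamma=(\Gamma',w,\rho)}\frac{\operatorname{mult}(\gamma)}{|\operatorname{Aut}\gamma|}\,\big[\Gamma,\ \Pi\nu_\rho,\ \zeta_*\operatorname{AJ}(\Gamma',w)\big].$$

The projection formula gives $\pi_*([\Gamma,\varphi,\beta]\cdot\Omega)=\xi_{\Gamma*}(\beta\cdot\langle\varphi,\Omega\rangle)$, and hence the following.

**Corollary 6.3.** *Let $A$ and $A'$ have ranks $r$ and $r'$, and let $A\oplus A'$ be the combined data of rank $r+r'$. Then*
$$\operatorname{DR}(A\oplus A')-\operatorname{DR}(A)\operatorname{DR}(A')=\sum_{E(\Gamma)\ne\emptyset}\frac1{|\operatorname{Aut}\Gamma|}\,\xi_{\Gamma*}\int\Pi\operatorname{res}_\Gamma\operatorname{LogDR}(A)\cdot\operatorname{res}_\Gamma\operatorname{LogDR}(A'),$$
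*where both restrictions are given by Theorem 5.2.*

**Example 6.4.** Take $g=r=1$, $k=0$ and $A=(a,-a)$ with $a>0$. The only correction comes from the cycle with two edges. For $b,c>0$ we have $\Pi\max(b\ell_1-c\ell_2,0)=-\min(b\ell_1,c\ell_2)$. This gives
$$\operatorname{LogDR}(A)=\operatorname{DR}(A)-\Phi\Big(\sum_{b=1}^{a-1}\min(b\ell_1,(a-b)\ell_2)\Big).$$
For $A'=A$, the right hand side of Corollary 6.3 has degree
$$-\frac12\sum_{b,b'=1}^{a-1}\min\big(b(a-b'),b'(a-b)\big)=-\frac{a^4-a^2}{24}.$$
This agrees with the direct computation from $\operatorname{DR}(A)=(a^2-1)\lambda_1+a^2\delta_{0,\{1,2\}}$ and $\operatorname{DR}(A\oplus A)=-\lambda_1\operatorname{DR}(A)$.

### 6.1. The projectors

Let $Q_e\subset\operatorname{PP}(\sigma_\Gamma)$ be the ring of polynomials in $\ell_e$ whose coefficients are piecewise polynomials in the other variables.

**Lemma 6.5.** *The operator $R_e$ is a $Q_e$-linear projection onto $Q_e$. It preserves $\int$ and does not change the restriction to $\ell_e=0$. For $e'\ne e$, it commutes with restriction to $\ell_{e'}=0$ and with $R_{e'}$.*

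*Proof.* Over a maximal cone $\kappa$ of $\Sigma_0$, the region $\ell_e\ge u_i$ has $\int1=1/(\nu_\kappa(\ell_e-u_i))$. By (P1), $R_ef$ is therefore the pushforward of $f$ to $\Sigma_0\times\mathbb R_{\ge0}$. In particular it is continuous, and the formula shows that it is independent of $\Sigma_0$. Pushforward preserves $\int$, satisfies the projection formula, and commutes with restriction to faces. This gives every claim except the last.

We have $\int f\,R_ef'=\int R_ef\,R_ef'$, so $R_e$ is self-adjoint for a pairing that is non-degenerate by (P2). The formula shows that $R_e$ preserves $Q_{e'}$. Thus $R_eR_{e'}=R_{e'}R_eR_{e'}$ is self-adjoint, and so equals $R_{e'}R_e$. ∎

Call $\varphi$ *primitive* if $R_e\varphi=0$ for all $e$. Primitive functions lie in $\operatorname{PP}_0(\sigma_\Gamma)$, and $\Pi$ projects onto them. As in the Hoeffding decomposition in probability, every $\varphi$ can be written as
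$$\varphi=\sum_{I\subset E}\varphi_I,\qquad\varphi_I=\prod_{e\in I}(1-R_e)\prod_{e\notin I}R_e\,\varphi.\tag{6.1}$$

### 6.2. Proof of Theorem 6.2

By Theorem 5.2 and Lemma 2.2, it suffices to prove the following statement about arbitrary classes.

**Proposition 6.6.** *Every $\Omega\in\operatorname{LogCH}(S)$ satisfies*
$$\Omega=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\,[\Gamma,\ \Pi\operatorname{res}_\Gamma\Omega].$$

*Proof.* *The classes $[\Gamma,\varphi,\beta]$ span $\operatorname{LogCH}(S)$.* Suppose $\Omega$ is represented on $\widetilde S$ by a cycle supported over the curves with at least $c$ nodes. Let $\Gamma$ have $c$ edges, and let $\Sigma$ be the subdivision of $\sigma_\Gamma$ induced by $\widetilde{\mathcal M}$.

Over the interior of $\overline{\mathcal M}_\Gamma$, the stack $\widetilde S\times\overline{\mathcal M}_\Gamma$ is stratified by torus torsors, one for each interior cone $\rho$ of $\Sigma$. The Chow group of a torus torsor is a quotient of that of its base. So the Chow group there is spanned by the classes $\pi^*\beta\cdot(\nu_\rho\cap[\widetilde S])$. The interior of $\overline{\mathcal M}_\Gamma$ is a finite étale cover of the corresponding stratum.

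Pass to a finer model on which all the classes $[\Gamma,\nu_\rho,\beta]$ are defined. By excision, $\Omega$ differs from a combination of them by a class supported over curves with at least $c+1$ nodes. Descending induction on $c$ proves the claim.

*Primitive $\varphi$ suffice.* Let $\varphi\in\operatorname{PP}_0(\sigma_\Gamma)$. The summand $\varphi_I$ in (6.1) is a polynomial in the $\ell_e$ with $e\notin I$, whose coefficients are primitive functions on $\mathbb R^I_{\ge0}$. By Lemma 6.5 it vanishes on the boundary, so it is divisible by $\prod_{e\notin I}\ell_e$.

Let $\Gamma_I$ be obtained by contracting the edges outside $I$. The function $\prod_{e\notin I}\ell_e$ acts as the Gysin pullback along $\zeta:S_\Gamma\to S_{\Gamma_I}$. For $\varphi'$ primitive on $\mathbb R_{\geq 0}^I$, the projection formula gives
$$\Big[\Gamma,\ \varphi'\prod_{e\notin I}\ell_e,\ \beta\Big]=[\Gamma_I,\varphi',\zeta_*\beta].$$
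Further powers of the $\ell_e$ can be absorbed into $\beta$.

*The formula holds for $\Omega=[\Gamma_1,\varphi,\beta]$ with $\varphi$ primitive.* The fibre product $\overline{\mathcal M}_\Gamma\times\overline{\mathcal M}_{\Gamma_1}$ is the disjoint union of the $\overline{\mathcal M}_\Theta$, over graphs $\Theta$ with contractions to $\Gamma$ and $\Gamma_1$ such that $E(\Theta)=E(\Gamma)\cup E(\Gamma_1)$ [GP, Appendix A]. Bivariant classes commute with proper pushforward. So for $\varphi'\in\operatorname{PP}_0(\sigma_\Gamma)$,
$$\langle\varphi',\Omega\rangle=\sum_\Theta\zeta_*\Big(\Big(\int_{\sigma_\Theta}\varphi'\varphi\Big)\,\beta|_{S_\Theta}\Big).$$

If some edge $e$ of $\Theta$ is not in $E(\Gamma)$, then $\varphi'\in Q_e$, and $\int\varphi'\varphi=\int\varphi'R_e\varphi=0$. The remaining terms have $\Theta=\Gamma$. Hence
$$\operatorname{res}_\Gamma\Omega=\sum_{j:\Gamma\to\Gamma_1}j^*\varphi\otimes\zeta_j^*\beta,$$
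summed over all contractions $j$.

If $j$ contracts an edge $e$, then $j^*\varphi\in Q_e$, so $\Pi j^*\varphi=0$. Each of the $|\operatorname{Aut}\Gamma_1|$ isomorphisms $j$ has $\Pi j^*\varphi=j^*\varphi$ and contributes $\Omega$. ∎
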